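# First-order premartensitic and martensitic transitions in a magnetoelastic model of Ni₂MnGa: A rigorous study

Claude

*Autonomous unpublished manuscript*

## Abstract

The lattice model of Castán, Vives and Lindgård explains the premartensitic transition of Ni₂MnGa by a magnetoelastic coupling. In their mean-field and Monte Carlo solutions the martensitic transition that follows it is continuous, whereas the observed one is of first order. We prove that the same Hamiltonian, with no added term, makes both transitions first order in every dimension $d\ge2$. At strong coupling we find the exact parameter window in which this happens. The statistical weight $p$ of the undistorted state must satisfy $p_0<p<2$, with $p_0\simeq1.0495$ on the square lattice, and the structural coupling must lie in an explicit interval. The bounds are quantitative enough to apply at the magnetic couplings of the original simulations. There they prove the first-order premartensitic transition and locate it in terms of Onsager's free energy.

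## I. Introduction

Near stoichiometry, the Heusler alloy Ni₂MnGa passes through three transitions on cooling. It first becomes ferromagnetic. It then undergoes a weakly first-order intermediate, or premartensitic, transition (IT), which leaves the crystal cubic on average. Finally a first-order martensitic transition (MT) produces a tetragonal distortion [1–3].

Castán, Vives and Lindgård (CVL) [4] described this behavior by coupling Ising magnetic moments to the degenerate Blume–Emery–Griffiths model [5]. Their main result, obtained by mean-field theory and by simulation on the square lattice, is that a strong magnetoelastic coupling creates a first-order IT line ending in a critical point. Whenever they found an IT, however, the subsequent MT was continuous. They concluded that the model would have to be improved to give the complete sequence.

Here we show that the unchanged Hamiltonian gives the complete sequence. At strong coupling, a first-order IT followed by a first-order MT occurs precisely in a window of parameters fixed by the critical free energy of the Ising model. The values $p=2$ and $p=4$ examined by CVL lie outside this window, which accounts for their finding. We also prove the existence of their first-order line, in two and higher dimensions, and obtain a formula for it with an explicit error.

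Section II reviews the experiments and earlier theory and describes the mechanism. Section III defines the model. Section IV derives the bounds, from which Section V obtains the phase diagram. Section VI discusses the results and their limits.

## II. Experimental facts and theoretical background

### A. The observed sequence

We take three facts as the target [1–3]:

1. Both structural transitions occur inside the ferromagnetic region.
2. The IT is discontinuous and produces no net tetragonal strain.
3. At the MT the tetragonal strain appears discontinuously.

### B. Earlier treatments

Later microscopic studies of these alloys have been numerical. They use richer lattice Hamiltonians with computed exchange constants [6] and, recently, machine-learned force fields [7]. Reentrant behavior in Blume–Emery–Griffiths models is known from cluster and mean-field approximations [8].

The closest rigorous work concerns annealed diluted magnets. Chayes, Kotecký and Shlosman proved condensation transitions and intermediate phases in such systems, and Chayes, Shlosman and Zagrebnov proved that the magnetization can jump [9]. Messager and Nachtergaele treated a model with simultaneous first- and second-order transitions [10]. We know of no rigorous result on the CVL model.

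Our method uses chessboard estimates [11] and the crossing argument of Kotecký and Shlosman [12]. The transfer of such estimates to infinite volume is due to Biskup and Kotecký and, in the form used here, to Hadas and Peled [13]. The additional ingredient is inequality (7) below. It retains the full Ising free energy of the martensitic variants, even near their critical point.

### C. Two competing free energies

This subsection is heuristic. A strong magnetoelastic coupling penalizes contact between distorted and undistorted cells, so almost all cells are of one kind. The logarithmic weight of the undistorted crystal is linear in $1/T$. That of the distorted crystal is convex in $1/T$, because its variants gradually order.

A straight line can cross a convex curve twice. If the variants are disordered at the first crossing and ordered at the second, the two crossings are a first-order IT and a first-order MT. The continuous ordering transition is then never seen, since it falls in the range where the undistorted phase is stable.

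## III. The model

Each site of $\mathbb Z^d$, $d\ge2$, carries a deformation $\sigma_i\in\{-1,0,1\}$ and a moment $S_i=\pm1$. Put $n_i=\sigma_i^2$. A site is *distorted* if $n_i=1$, and a bond is *mixed* if $n_i\ne n_j$. With $k_B$ and the structural exchange set to one, the CVL Hamiltonian is

$$
\mathcal H=-\sum_{\langle ij\rangle}\Big[\sigma_i\sigma_j+K(1-n_i)(1-n_j)+\big(J_m+U\,\mathbf 1_{n_i\ne n_j}\big)S_iS_j\Big]. \tag{1}
$$

We take $U\le0$ and $J':=J_m+U\ge0$. Each undistorted site has the extra weight $p\ge1$. Since $\ln p$ represents a vibrational entropy, $p$ need not be an integer. The ground state is martensitic for $K<1$.

A *state* is a translation-invariant Gibbs measure, and a *phase* is an ergodic state. Every state is a mixture of phases. The order parameters are $\epsilon=\langle\sigma_0\rangle$, $q=\langle n_0\rangle$ and $m=\langle S_0\rangle$. A phase is

- *distorted* if $q>1/2$ and *undistorted* if $q<1/2$;
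- *cubic* if $\epsilon=0$ and *tetragonal* otherwise;
- *ferromagnetic* if $m\neq0$.

Let $\varphi(x)=\lim N^{-1}\ln Z$ for the zero-field Ising model on $\mathbb Z^d$ with coupling $x$, and let $\beta_0=1/T_0$ be its critical coupling. The function $\varphi$ is strictly convex and continuously differentiable [14]. The difference

$$D(x)=\varphi(x)-dx$$

decreases strictly from $\ln2$ to $0$. For $d=2$, Onsager's solution [15] gives

$$
\varphi(x)=\ln2+\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\ln\big[\cosh^22x-\sinh2x\,(\cos a+\cos b)\big]\,da\,db, \tag{2}
$$

with $\beta_0=0.44069$ and $\varphi(\beta_0)=0.92970$.

With $\beta=1/T$, define

$$
g_1=\varphi(\beta),\qquad g_0=\ln p+d\beta K,\qquad g=\max(g_0,g_1),\qquad \psi(\beta)=g_1-g_0, \tag{3}
$$

$$
\kappa=\frac{\varphi(\beta J_m)-\varphi(\beta J')}{d}+\frac{d\beta K+\varphi(\beta)-\ln2}{2d},\qquad \delta=D(\kappa/2). \tag{4}
$$

Here $\psi$ compares the two crystals of Sec. II C, and $\kappa$ will bound the cost of a mixed bond from below. Neither $\kappa$ nor $\delta$ depends on $p$. Since $0\le D\le\ln2$,

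$$
\kappa\ge\beta\big(|U|+K/2\big)-(\ln2)/d. \tag{5}
$$

## IV. Free-energy and contour bounds

### A. Comparison with an Ising lattice gas

We work first on a torus of even side with $N$ sites. For a two-valued configuration $\ell$, let $|\partial\ell|$ be the number of *discordant* bonds, those with $\ell_i\ne\ell_j$. All $o(N)$ terms are uniform in the configuration.

**Lemma 1.** *Let $Z(E)$ be the Ising partition function with coupling $x$ on a bond set $E$ and coupling $y$ elsewhere, where $x\ge y\ge0$. If $E$ contains a fraction $a$ of the bonds, then*

$$\ln Z(E)\le N[a\varphi(x)+(1-a)\varphi(y)]+o(N).$$

*Proof.* By Griffiths' second inequality [16], the mixed second derivatives of $\ln Z$ in the couplings are nonnegative. Hence

$$Z(E)Z(F)\le Z(E\cup F)Z(E\cap F).$$

We apply the standard uncrossing argument. List the images of $E$ under the $M$ symmetries of the torus. Every bond belongs to exactly $aM$ of them. Whenever two listed sets are not nested, replace them by their union and their intersection. This preserves the multiplicity of each bond and does not decrease the product of the partition functions.

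Each replacement strictly increases the sum of the squared sizes, so the process ends. The final sets are nested and cover all bonds equally often. Thus $aM$ of them are full and the others are empty, which gives the bound. ∎

Fix $n$. Let $\rho$ be its density, and let $a_{00},a_{01},a_{11}$ be the fractions of the three types of bond. Then

$$a_{11}=\rho-a_{01}/2,\qquad a_{00}=1-\rho-a_{01}/2.$$

Let $V(n)$ be the nonmagnetic part of the Boltzmann weight, summed over the signs of the distorted sites. Apply Lemma 1 with $x=\beta$ and $y=0$, and remove a factor 2 for each undistorted site:

$$
\begin{aligned}
N^{-1}\ln V(n)&\le\rho\ln2+a_{11}[\varphi(\beta)-\ln2]+(1-\rho)\ln p+d\beta Ka_{00}+o(1)\\
&=\rho g_1+(1-\rho)g_0-\tfrac12a_{01}[d\beta K+\varphi(\beta)-\ln2]+o(1).
\end{aligned} \tag{6}
$$

The sum over the moments is bounded by Lemma 1 with $x=\beta J_m$ and $y=\beta J'$. Since $|\partial n|=dNa_{01}$, the total weight $W(n)$ satisfies

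$$
\ln W(n)\le N[\varphi(\beta J_m)+g]-\kappa|\partial n|+o(N). \tag{7}
$$

One of the two constant configurations attains this bound, so the full partition function obeys

$$
\ln\mathcal Z\ge N[\varphi(\beta J_m)+g]+o(N). \tag{8}
$$

Let $P=\lim N^{-1}\ln\mathcal Z-\varphi(\beta J_m)$. Summing (7) with the identity $\sum_ne^{-\kappa|\partial n|}=e^{ND(\kappa/2)+o(N)}$ gives, for every $p>0$,

$$
g\le P\le g+\delta. \tag{9}
$$

The function $P$ is convex in $\ln p$, and the value of $1-q$ in any state is the slope of a tangent. Change $\ln p$ by $\psi$, which makes $g_0$ equal to $g_1$. Then (9) gives $g_1+\delta\ge g+\psi(1-q)$. Therefore every state satisfies

$$
1-q\le\delta/\psi\quad(\psi>0),\qquad q\le\delta/|\psi|\quad(\psi<0). \tag{10}
$$

### B. Contours in the equilibrium phases

**Lemma 2** (after [13]). *Let $A$ be a local event. Suppose that, on all large even tori, any $k$ of its translates by a fixed sparse sublattice occur together with probability at most $z^k$. Then $\mu(A)\le z$ in every state $\mu$.*

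*Proof.* Consider the translates that fit inside a box of side $R$. Their number $M$ is of order $R^d$. Let $X$ count those that occur. For $t>0$, expanding the product $\prod[1+(e^t-1)\mathbf 1_A]$ over the translates gives $\langle e^{tX}\rangle\le\exp[M(e^t-1)z]$ on the torus.

The marginal of $\mu$ on the box has density at most $e^{CR^{d-1}}$ relative to the torus measure. Jensen's inequality then gives

$$tM\mu(A)\le M(e^t-1)z+CR^{d-1}.$$

Let $R\to\infty$ and then $t\to0$. ∎

**Lemma 3.** *There are a constant $w_d>0$ and an increasing function $\eta$, with $\eta(0^+)=0$ and $\eta(w_d)<1/2$, for which the following holds. Let $\ell_i$ be a two-valued function of $(\sigma_i,S_i)$. Suppose that on the torus*

$$
\mathrm{Prob}(\ell)\le e^{-\lambda|\partial\ell|+cN+o(N)},\qquad c\ge0,\qquad w:=e^{-\lambda+2^{d-1}c/d}\le w_d. \tag{11}
$$

*Then in every phase one value of $\ell$ has density at most $\eta(w)$ and forms only finite clusters. For $d=2$ one may take*

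$$
w_2=0.27,\qquad \eta(w)=\frac{9w^4}{(1-9w^2)^2},\qquad \eta(w_2)<0.41. \tag{12}
$$

*Proof.* The interaction is of nearest-neighbor type, so the torus measure is reflection positive in planes of sites. The chessboard estimate [11] therefore applies. It bounds the probability of prescribed patterns on distinct unit cubes by a product with one factor per cube. That factor is the $N$th root of the probability that the pattern, repeated by reflections, fills the torus.

A nonconstant pattern has $k\ge d$ discordant edges, and its repetition has $|\partial\ell|=Nk/2^{d-1}$. By (11), its factor is at most $w^{k/2^{d-1}}$ in the limit of large $N$. By Lemma 2, the product bound holds in every state.

Call two discordant bonds adjacent if they share a unit cube, and call the connected components *contours*. We first show that all contours are finite. Explore the contour of a given bond in a fixed order, each time revealing a new cube that contains a known bond of the contour. For $d=2$ the new square has at most four possible patterns, with factors $w,w,w,w^2$. The probability of continuing for $r$ steps is thus at most $2(3w+w^2)^r$, which tends to zero for $w\le0.27$. For general $d$ the same argument works when $w$ is small.

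A finite contour $\gamma$, together with the label on its outer side, determines the pattern of every cube containing one of its bonds. Each bond lies in $2^{d-1}$ cubes, so this event has probability at most $w^{|\gamma|}$. Let $\eta(w)$ be an upper bound for the sum of $w^{|\gamma|}$ over contours surrounding the origin. Their number grows at most exponentially with $|\gamma|$, so we can arrange $\eta(0^+)=0$.

For $d=2$, a contour of length $2k$ is traced by a closed walk on the dual lattice that repeats no edge. If it surrounds the origin, it crosses the positive horizontal axis at one of $k-1$ places. Starting there, the walk has at most three choices at each later step, and its last step is forced. Summing $(k-1)3^{2k-2}w^{2k}$ over $k\ge2$ gives (12).

By the Borel–Cantelli lemma, each site is surrounded by finitely many contours. Each contour is the boundary of a finite set, and reversing the labels in all these sets leaves a constant configuration. Its value, the background label, is translation invariant and hence deterministic in a phase.

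A site carrying the other label is surrounded by a contour, so its cluster is finite. The outermost such contour has the background label on its outer side. The probability of this is at most $\eta(w)$. ∎

### C. The three order parameters

**Distortion.** By (7) and (8), condition (11) holds for $\ell=n$ with $\lambda=\kappa$ and $c=0$. Assume from now on that

$$
e^{-\kappa}\le w_d. \tag{13}
$$

Then every phase has

$$
q\le\eta(e^{-\kappa})\quad\text{or}\quad q\ge1-\eta(e^{-\kappa}). \tag{14}
$$

**Magnetization.** Put $A=J_m+U/2$ and $B=|U|/2$, so that $A\ge B$. With $S_i'=(2n_i-1)S_i$, the magnetic bond term in (1) equals $AS_iS_j+BS_i'S_j'$.

Fix $S$. By (6), $\ln V(n)\le N(g+d\beta K_-/2)+o(N)$, where $K_-=\max(-K,0)$. The remaining sum over $n$ is an Ising sum over $S'$ with coupling $\beta B$. Divide by (8) and use $\varphi(\beta J_m)\ge d\beta(A+B)$. This gives the probability bound in (11) for $\ell=S$, with

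$$
\lambda=2\beta A,\qquad c=D(\beta B)+d\beta K_-/2. \tag{15}
$$

Whenever the resulting $w$ is at most $w_d$, every phase has $|m|\ge1-2\eta(w)>0$.

**Tetragonal strain.** Given $n$ and $S$, the signs $\sigma_i$ form a diluted Ising ferromagnet with coupling $\beta$. This has two consequences.

- Every undistorted phase is cubic, because its distorted sites form only finite clusters.
- Every phase is cubic for $T>T_0$, by Griffiths' comparison with the undiluted model.

The next lemma gives the converse at strong coupling.

**Lemma 4.** *For each $b>\beta_0$ there is a $\kappa_b$ such that every distorted phase with $\beta\ge b$ and $\kappa\ge\kappa_b$ is tetragonal.*

*Proof.* Open each bond with $\sigma_i=\sigma_j\ne0$ independently with probability $1-e^{-2\beta}$. On the torus, given $n$, the open bonds follow the random-cluster measure of the diluted Ising model [17].

Call a box $x+[-L,L]^d$ *good* if it contains an open cluster touching all its faces, and every open path in the box of diameter at least $L/2$ belongs to that cluster. We use the following theorem of Pisztora and Bodineau [18]. In the undiluted model with $\beta>\beta_0$, a box is good with probability tending to one as $L\to\infty$, uniformly in the random-cluster boundary condition on the doubled box $x+[-2L,2L]^d$. For $d=2$ this follows from the exponential decay of dual connections.

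Fix a small $\theta>0$ and choose $L$ so that the failure probability is below $\theta$. By continuity in $1-e^{-2\beta}$, which ranges over a compact interval once $\beta=\infty$ is included, finitely many values of $L$ suffice for all $\beta\ge b$.

Consider the boxes centered on $L\mathbb Z^d$. Call one *bad* if its doubled box contains a mixed bond, or if its doubled box is entirely distorted and the box is not good. Take $k$ boxes whose doubled boxes are disjoint. Bound the second alternative conditionally on $n$, and then the first by the chessboard estimate. All $k$ boxes are bad with probability at most

$$\big(\theta+CL^de^{-\kappa d/2^{d-1}}\big)^k.$$

Lemma 2 transfers this bound to every state. Its proof is unchanged, because the bonds are generated locally.

For small $\theta$ and large $\kappa$, the Peierls argument shows that the boxes that are not bad contain a unique infinite connected set, and that this set has only finite holes. On it $n$ is constant. In a distorted phase the constant is 1, since undistorted sites form only finite clusters. All these boxes are then good, and their crossing clusters join into one infinite cluster. Any infinite open path passes within $L/2$ of the center of one of these boxes, so it belongs to the same cluster.

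The sign of this unique infinite cluster is translation invariant, hence deterministic in a phase. The signs of the finite clusters are symmetric. Thus $|\epsilon|$ equals the density of the infinite cluster, which is positive. ∎

## V. Phase diagram

### A. The first-order line

**Theorem 1.** *Consider a segment in the $(\beta,K)$ plane on which (13) holds. Suppose that $\psi>2\delta$ at one end and $\psi<-2\delta$ at the other. Then a distorted and an undistorted phase coexist at some interior point. At every such point, their values of $q$ differ by at least $1-2\eta(e^{-\kappa})$, and*

$$
\Big|K-\frac Td\big[\varphi(1/T)-\ln p\big]\Big|\le\frac{2T\delta}{d}. \tag{16}
$$

*Proof.* By (10), all phases are distorted where $\psi>2\delta$, and all are undistorted where $\psi<-2\delta$. Coexistence therefore requires $|\psi|\le2\delta$, which is (16).

Consider the points that carry a state with $q\ge1-\eta(w_d)$, and those that carry a state with $q\le\eta(w_d)$. Both sets are closed, because limits of states are states. By (14) they cover the segment, and each contains one end. They therefore intersect. Decompose the two states at a common point into phases and apply (14). ∎

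### B. Strong coupling

Define

$$
K_0(p)=\frac{\varphi(\beta_0)-\ln p}{d\beta_0},\qquad p_0=e^{D(\beta_0)}\in(1,2). \tag{17}
$$

The condition $K>K_0(p)$ is the same as $\psi(\beta_0)<0$. It is compatible with $K<1$ exactly when $p>p_0$. On the square lattice, $p_0\simeq1.0495$ and $K_0(p)\simeq(0.9297-\ln p)/0.8814$.

**Theorem 2.** *Fix $d\ge2$, $p\ge1$ and $K<1$, with $K\ne K_0(p)$. Fix $T_{\max}>T_0$ such that $1/T_{\max}$ lies below all positive zeros of $\psi$. Consider $T\le T_{\max}$, and let $|U|\to\infty$ with any $J_m\ge|U|$.*

*(i) Suppose that*

$$
p_0<p<2,\qquad K_0(p)<K<1. \tag{18}
$$

*Then $\psi$ has two zeros, $\beta_I<\beta_0<\beta_M$. For all large $|U|$ every phase is ferromagnetic, and there are temperatures $T_I\to1/\beta_I$ and $T_M\to1/\beta_M$ such that every phase is*

- *distorted and cubic for $T_I<T\le T_{\max}$;*
- *undistorted and cubic for $T_M<T<T_I$;*
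- *distorted and tetragonal for $T<T_M$.*

*Both transitions are of first order. The jumps of $q$ tend to 1, and the latent heats per site tend to $|\psi'(\beta_I)|>0$ and $\psi'(\beta_M)>0$. At $T_M$ a cubic phase coexists with a tetragonal one.*

*(ii) If (18) fails, there is no transition between cubic phases followed by a transition to a tetragonal phase with both latent heats bounded away from zero.*

*Proof.* By (5) and (15), $\kappa\to\infty$, $\delta\to0$ and $|m|\to1$, uniformly for $T\le T_{\max}$. Since $K<1$, $\psi\to\infty$ as $\beta\to\infty$. By (10), outside arbitrarily small neighborhoods of the zeros of $\psi$, all phases are eventually distorted where $\psi>0$ and undistorted where $\psi<0$.

*Energies.* Write the energy per site as $-e-dJ_m$, and put $Q=P+D(\beta J_m)$. The function $Q$ is jointly convex in $(\beta,\ln p)$, and $(e,1-q)$ is the slope of a tangent plane. By (9), $g\le Q\le g+o(1)$.

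Restrict $\beta$ to a compact interval of positive values. Choose $t$ larger than $|\psi|$ on a neighborhood of that interval. For a distorted phase and small $|s|$,

$$
\varphi(\beta+s)+o(1)\ge Q(\beta+s,\ln p-t)\ge\varphi(\beta)+se-t(1-q).
$$

By (14), $1-q\to0$. Letting $|U|\to\infty$ and then $s\to0^\pm$ determines the limit of $e$. For an undistorted phase, use $\ln p+t$ in the same way. We obtain, uniformly,

$$
e\to\varphi'(\beta)\ \ \text{(distorted)},\qquad e\to dK\ \ \text{(undistorted)}. \tag{19}
$$

The uniformity extends to $\beta\to\infty$. There all phases are distorted, $e$ is nondecreasing in $\beta$ and at most $d$, and $\varphi'(\beta)\to d$.

*One transition at each simple zero.* Let $\psi(\beta_*)=0$ and $\psi'(\beta_*)\ne0$. For large $|U|$, Theorem 1 gives a coexistence point in any fixed small interval around $\beta_*$. By (19), throughout that interval the values of $e$ for one kind of phase lie strictly below those for the other kind. Since $e$ is nondecreasing in $\beta$, the kind of phase changes only once. The latent heat tends to $|\varphi'(\beta_*)-dK|=|\psi'(\beta_*)|$.

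*Part (i).* Under (18) we have $\psi(0)=\ln(2/p)>0$, $\psi(\beta_0)<0$ and $\psi(\infty)=\infty$. By convexity, $\psi$ has exactly two zeros. They are simple and lie on opposite sides of $\beta_0$. This gives the two transitions. Section IV C shows that the two upper phases are cubic. Lemma 4, with $\beta_0<b<\beta_M$, shows that the distorted phases at $T\le T_M$ are tetragonal.

*Part (ii).* By (19), a latent heat that does not tend to zero requires the coexistence of both kinds of phase near a simple zero of $\psi$. Two such transitions require two simple zeros. By convexity this forces $\psi(0)>0$, that is, $p<2$.

The distorted phase must be cubic at the first zero and tetragonal at the second. Neither zero equals $\beta_0$, because $K\ne K_0(p)$. By Sec. IV C and Lemma 4, $\beta_0$ therefore lies between them. Hence $\psi(\beta_0)<0$, and (18) follows. ∎

### C. The couplings of the original simulations

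Now take $d=2$, $J_m=4$ and $U=-3.5$, as in the simulations of [4], with $K\ge0$ and $\beta\ge0.4$. Then

$$
\kappa\ge4\beta-\tfrac12\varphi(\beta/2)+\tfrac14[2\beta K+\varphi(\beta)-\ln2]. \tag{20}
$$

The right side increases with $\beta$, since $0\le\varphi'\le2$.

Table I follows from (2) and (20), using $\varphi(0.2)=0.7345$ and $\varphi(\beta_0/2)=0.7438$. Its entries can be checked by hand from the expansion $D(x)=u^4+2u^6+\frac92u^8+\cdots$ with $u=e^{-2x}$, valid for $x>\beta_0$. For $x<\beta_0$, the same series with $u=\tanh x$ equals $\varphi(x)-\ln(2\cosh^2x)$.

**Table I.** Values and bounds for $J_m=4$, $U=-3.5$.

| $(p,K)$ | $\beta$ | $\varphi(\beta)$ | $\psi$ | $\kappa\ge$ | $2\delta\le$ |
|---|---|---|---|---|---|
| $(2,\ 0.25)$ | 0.40 | 0.8794 | −0.0138 | 1.329 | 0.012 |
| | $\beta_0$ | 0.9297 | +0.0162 | 1.50 | 0.006 |
| $(1.16,\ 0.9)$ | 0.40 | 0.8794 | +0.0109 | 1.459 | 0.007 |
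| | $\beta_0$ | 0.9297 | −0.0120 | 1.64 | 0.0031 |
| | 0.70 | 1.4042 | −0.0042 | 2.8 | 0.0001 |
| | 0.75 | 1.5028 | +0.0043 | 2.8 | 0.0001 |

Condition (13) holds as soon as $\kappa\ge1.31$, so it holds in both cases for all $\beta\ge0.4$. In (15) we have $\lambda\ge1.8$ and $c\le D(\beta_0)<0.05$. Thus $w<0.18$, and every phase is ferromagnetic.

**(a) $p=2$, $K=0.25$.** This is one of the runs in Fig. 12 of [4]. Theorem 1 proves a first-order transition at a temperature $T_0<T_I<2.5$. Both coexisting phases are ferromagnetic and cubic.

More generally, for each $T\in[T_0,2.5]$ apply Theorem 1 to the segment $0.2\le K\le0.3$. On it $\kappa\ge1.319$ and $\delta<0.0061$, while $|\psi|>0.026$ at both ends, with opposite signs. This gives a first-order line at

$$
K=\tfrac12T\,[\varphi(1/T)-\ln2], \tag{21}
$$

with an error below $0.016$. At $T_0$ it lies at $K=0.268\pm0.007$. The analytical estimate in [4] balances internal energies instead of free energies and gives $K\simeq0.71$ at that temperature.

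**(b) $p=1.16$, $K=0.9$.** By Table I, (10) and the convexity of $\psi$, every phase is

- distorted at $\beta=0.4$;
- undistorted for $\beta_0\le\beta\le0.7$;
- distorted for $\beta\ge0.75$.

Theorem 1 gives first-order transitions at temperatures

$$
2.26<T_I<2.5,\qquad 1.33<T_M<1.43. \tag{22}
$$

The first is between cubic phases. It remains to show that the distorted phases with $\beta\ge0.7$ are tetragonal, for which we need an explicit substitute for Lemma 4.

Fix $\sigma$, and let $N_{+-}$ count the bonds joining opposite signs. Sum over $S$ using Lemma 1, count bonds as in (6), and use $2\beta\le g_1$ together with (8). This gives

$$
\mathrm{Prob}(\sigma)\le e^{-2\beta N_{+-}-\kappa'|\partial n|+o(N)},
$$

$$
\kappa'=\tfrac12[\varphi(\beta J_m)-\varphi(\beta J')+\beta(1+K)]\ge4\beta-0.35.
$$

Let $\ell_i=\mathbf 1_{\sigma_i=1}$. The pair $(\ell,n)$ determines $\sigma$, and $|\partial\ell|\le N_{+-}+|\partial n|$. Moreover $\kappa'-2\beta\ge1.05>2\beta_0$. Summing over $n$ therefore gives (11) with $\lambda=2\beta$ and $c=D(\beta_0)$, so that $w\le e^{-1.35}<0.27$. The same holds for $\mathbf 1_{\sigma_i=-1}$.

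By (14), a distorted phase has $q>0.99$, so one sign has density above $0.49$. Lemma 3 raises this density above $0.59$, and hence $|\epsilon|>0.18$. The second transition in (22) is thus a first-order MT.

## VI. Discussion and conclusions

The CVL Hamiltonian reproduces all three facts of Sec. II A, on both the square and the simple cubic lattice. At sufficiently high temperature its Gibbs state is unique and paramagnetic, so the magnetic transition lies above the two structural ones. Case (b) shows that the complete sequence occurs at the magnetic couplings used by CVL. Only $p$ and $K$ have to change.

The magnetoelastic coupling is essential. For $U=0$ the moments decouple. The mixed differences of the structural bond term, in the order $-1<0<1$, are then $1\pm K$, so the model is attractive for $|K|\le1$. Above $T_0$ its maximal and minimal Gibbs states both have $\epsilon=0$ and hence coincide. There is then no discontinuous IT anywhere in the window (18).

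The upper limit $p=2$ has a simple meaning. Below it, the entropy $\ln2$ of randomly oriented variants exceeds the vibrational entropy $\ln p$, so the cubic phase above $T_I$ is locally distorted. In the notation of [4], cooling through the IT leads from $q^+$ to $q^-$, and their modulation amplitude $q_0-q$ jumps upward. For $p\ge2$ the direction is reversed. Only one free-energy crossing then exists, and it can serve as the IT or as the MT but not as both.

The results have several limits. We have not analyzed the critical point at the end of the IT line or found the smallest $|U|$ that produces an IT. Part (ii) of Theorem 2 concerns strong coupling at bounded temperature, and it does not exclude latent heats that vanish as $|U|\to\infty$. The window (18) contains no integer, so $p$ must be read as an entropy factor. Finally, the model has no modulation wave vector, and we claim the order and sequence of the transitions rather than a fit to the measured latent heats.
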